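\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mcP}{\mathcal P}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}

\title{Topological rank and the complexity of orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Borel complexity of orbit equivalence of minimal Cantor systems increases strictly with the topological rank. The relation is bireducible with $E_0$ in rank $2$, is not essentially treeable in rank $3$, and is not universal countable on the class of all systems of finite rank. The same holds for strong orbit equivalence. Our construction of Toeplitz subshifts also shows that orbit equivalence is Borel complete among systems with countably many ergodic measures.
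\end{abstract}
\maketitle

\section{Introduction}

This paper is about the classification, up to orbit equivalence, of the minimal homeomorphisms of the Cantor space that can be built from a bounded number of towers. We want to know how the difficulty of this problem depends on the number of towers.

Let $X$ be a Cantor space. A homeomorphism of $X$ is \emph{minimal} when its only closed invariant sets are $\emptyset$ and $X$. Two homeomorphisms are \emph{orbit equivalent} when some homeomorphism of $X$ carries the orbits of the first onto those of the second. For a minimal $\varphi$, write $K_\varphi$ for the set of $\varphi$-invariant Borel probability measures; such sets are known as \emph{dynamical simplices}. The maps $\mu\mapsto\int f\,d\mu$, for $f\in C(X,\Z)$, form a countable group $V_\varphi$ of affine functions on $K_\varphi$, which we call the \emph{value group}. Together these two objects form a complete invariant.

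\begin{theorem*}[Giordano--Putnam--Skau \cite{GPS}]
Two minimal homeomorphisms $\varphi,\psi$ of $X$ are orbit equivalent if and only if there is an affine homeomorphism $\theta\colon K_\varphi\to K_\psi$ such that $V_\varphi=\{f\circ\theta\colon f\in V_\psi\}$.
\end{theorem*}

How complicated this invariant is can be measured by Borel reducibility. An equivalence relation $E$ \emph{Borel reduces} to an equivalence relation $F$, written $E\le_B F$, if there is a Borel map $f$ such that $x\mathrel{E}y\Leftrightarrow f(x)\mathrel{F}f(y)$. We write $E<_BF$ if in addition $F\not\le_B E$. For the class of all minimal homeomorphisms the answer is known.

\begin{theorem*}[Melleray \cite{Mel}]
Orbit equivalence of minimal homeomorphisms is Borel complete, that is, bireducible with isomorphism of countable graphs. This remains true for Toeplitz subshifts.
\end{theorem*}

A key step in \cite{Mel} turns a dynamical simplex into a Toeplitz subshift by cutting and stacking. All columns are given the same height, and they are told apart by their \emph{repartitions}, the proportions in which they use the columns of the previous stage. The number of columns is allowed to grow without bound.

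A system has \emph{topological rank} at most $n$ if it can be obtained by cutting and stacking with at most $n$ columns at each stage. Many classical examples have finite rank, among them odometers, Sturmian and primitive substitution subshifts, and codings of minimal interval exchanges. Gao, Li and Sun showed that orbit equivalence is much simpler for such systems.

\begin{theorem*}[Gao--Li--Sun \cite{GLS}]
For minimal subshifts of topological rank $n\ge2$, orbit equivalence Borel reduces to a countable Borel equivalence relation, and it is not smooth. It does not reduce to a hyperfinite relation if $n\ge4$, nor to a treeable relation if $n\ge5$.
\end{theorem*}

In rank $2$ they also give an amenable upper bound. These results do not say where hyperfiniteness and treeability first fail. They also do not say whether the complexity keeps increasing with the rank, or whether it reaches the universal countable Borel equivalence relation. We answer these questions, and do so for strong orbit equivalence as well. By \cite{GPS}, the latter is the same as isomorphism of the crossed product $C^*$-algebras.

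\begin{theorem*}
Let $R$ be orbit equivalence or strong orbit equivalence. Let $R_n$ be its restriction to the minimal homeomorphisms of topological rank at most $n$, and $R_{\mathrm{fin}}$ its restriction to those of finite rank.
\begin{enumerate}
\item $R_2$ is Borel bireducible with $E_0$.
\item $R_3$ does not Borel reduce to any treeable countable Borel equivalence relation.
\item $R_n<_BR_{n+1}$ for every $n\ge2$.
\item $R_{\mathrm{fin}}$ Borel reduces to a countable Borel equivalence relation, but the universal one does not Borel reduce to $R_{\mathrm{fin}}$.
\end{enumerate}
\end{theorem*}

The lower bounds are witnessed by uniquely ergodic Toeplitz subshifts on two letters, of rank exactly $n$. We obtain them by running the construction of \cite{Mel} with repartitions chosen in advance, as the vertices of a small rational simplex around the vector of column masses. This keeps the number of columns constant. Uniquely ergodic subshifts of each rank were already built in \cite{GLS}, and Toeplitz realization theorems go back to Downarowicz \cite{Dow} and Gjerde--Johansen \cite{GJo}.

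The upper bounds come from an action of the group of rational affine maps in dimension $n-1$. The two bounds are then compared using cocycle superrigidity. That method is due to Adams--Kechris \cite{AK} and Thomas \cite{Tho}, and we follow Thomas' treatment of torsion-free abelian groups, including his use of quasi-equality. Ellis \cite{Ell} applied it to dimension groups of finite rank without a distinguished unit.

Another way to restrict the problem is to bound the number of ergodic measures. It is shown in \cite{GLS} that, for systems with finitely many ergodic measures, orbit equivalence is bireducible with equality of countable sets of reals; in particular it is Borel. Our construction shows that countably many ergodic measures suffice for maximal complexity. Moreover the simplex can be kept fixed, whereas in \cite{Mel} it is the simplex that varies.

\begin{theorem*}
Let $Z$ be an infinite zero-dimensional compact metrizable space, for instance a convergent sequence. Isomorphism of countable graphs Borel reduces to orbit equivalence of Toeplitz subshifts whose simplex of invariant measures is affinely homeomorphic to $\Prob(Z)$.
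\end{theorem*}

The paper is organized as follows. Section \ref{s:background} gathers definitions and the results we quote. The Toeplitz subshifts are built in Section \ref{s:toeplitz}. In Section \ref{s:affine} we reduce the finite rank problems to affine actions and prove a rigidity property of these actions. Our two theorems are proved in Sections \ref{s:ranks} and \ref{s:graphs}.

\section{Background}\label{s:background}

\subsection{Partitions and rank}
Let $\varphi$ be a minimal homeomorphism of $X$. A \emph{Kakutani--Rokhlin partition} is a clopen partition
$$\{\varphi^tB_i\colon 1\le i\le a,\ 0\le t<h_i\}\ .$$
It has $a$ \emph{columns}, of heights $h_1,\dots,h_a$, and its \emph{base} is $\bigcup_iB_i$. We say that $\varphi$ has \emph{topological rank at most $n$} if there is a sequence of such partitions with the following properties: each has at most $n$ columns and refines the previous one, together they generate the clopen sets, and their bases decrease to a point.

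The shift on $\{0,1\}^\Z$ is given by $S(x)(i)=x(i+1)$. A \emph{Toeplitz subshift} is the orbit closure of a nonperiodic sequence in which every finite subword recurs periodically.

An infinite minimal subshift can be transported to $X$ in a Borel way: run a back-and-forth argument between the two algebras of clopen sets, always using the first witness. We accordingly view such subshifts as minimal homeomorphisms of $X$. The map $\varphi\mapsto K_\varphi$ is Borel \cite[Section 4]{Mel}.

\subsection{The invariants of Giordano, Putnam and Skau}
For a minimal $\varphi$, let
$$K^0_\varphi=C(X,\Z)/\{f-f\circ\varphi\colon f\in C(X,\Z)\}\ .$$
This group is torsion-free and has $V_\varphi$ as a quotient. Both groups are ordered, a nonzero element being positive when its integral against every $\mu\in K_\varphi$ is positive. Their \emph{states}, that is, the positive homomorphisms to $\R$ sending $1$ to $1$, are exactly the integrals against elements of $K_\varphi$. By \cite[Theorems 2.1 and 2.2]{GPS}, the ordered group with unit $K^0_\varphi$ is a complete invariant for strong orbit equivalence, and $V_\varphi$ is one for orbit equivalence.

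We treat both relations together. From now on $R$ is one of the two, and $D_\varphi$ is the corresponding group. Since the order and the states determine each other, we have the following criterion.
\begin{equation}\label{eq:gps}
\parbox{0.85\textwidth}{$\varphi\mathrel{R}\psi$ if and only if some group isomorphism $D_\varphi\to D_\psi$ sends $1$ to $1$ and identifies the states of $D_\varphi$ with those of $D_\psi$.}
\end{equation}

The \emph{rank} of a torsion-free abelian group $D$ is the dimension of $D\otimes\Q$.

\begin{lemma}\label{l:rank}
If $\varphi$ has topological rank at most $n$, then $K^0_\varphi$ and $V_\varphi$ have rank at most $n$.
\end{lemma}

\begin{proof}
Finitely many elements of $C(X,\Z)$ are constant on the atoms of a single partition with at most $n$ columns. All atoms of a column have the same class in $K^0_\varphi$. So every finite subset of $K^0_\varphi$ lies in a subgroup with $n$ generators.
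\end{proof}

\subsection{Countable Borel equivalence relations}
A Borel equivalence relation with countable classes is \emph{hyperfinite} if it is an increasing union of Borel equivalence relations with finite classes. It is \emph{treeable} if its classes are the components of an acyclic Borel graph. The relation $E_0$ is eventual equality on $\{0,1\}^\N$.

We use the following standard facts, for which see \cite{JKL}. Hyperfinite relations are treeable and reduce to $E_0$, and $E_0$ reduces to every nonsmooth Borel equivalence relation. Among countable Borel equivalence relations, hyperfiniteness and treeability pass to Borel restrictions, Borel subrelations and countable disjoint unions, and are inherited downwards under $\le_B$.

We also need several deeper results. Groups are countable, and ``p.m.p.'' means preserving a Borel probability measure on a standard Borel space.

\begin{theorem}\label{t:hyperfinite}
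A Borel action of a group $\Gamma$ has a hyperfinite orbit equivalence relation in each of the following cases.
\begin{enumerate}
\item \textup{(Gao--Jackson \cite{GJa})} $\Gamma$ is abelian.
\item \textup{(Conley--Jackson--Marks--Seward--Tucker-Drob \cite{CJMST})} The action is free, and $\Gamma$ is an increasing union of subgroups, each of which has a finite normal series whose quotients are finite or torsion-free abelian of finite rank.
\end{enumerate}
\end{theorem}

Item (2) combines two theorems of \cite{CJMST}. Free actions of the subgroups in question have finite Borel asymptotic dimension, and an increasing union of such actions is hyperfinite.

\begin{theorem}[Gaboriau \cite{Gab}]\label{t:gaboriau}
If $\Gamma$ is nonamenable and has an infinite amenable normal subgroup, then no free p.m.p.\ action of $\Gamma$ has a treeable orbit equivalence relation.
\end{theorem}

The next statement is a consequence of Zimmer's superrigidity theorem.

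\begin{theorem}[Thomas {\cite[Theorem 2.3]{Tho}}]\label{t:thomas}
Let $k\ge3$, and consider an ergodic p.m.p.\ action of $\SL_k(\Z)$ on $\Omega$. Let $\mathbf H$ be a linear algebraic $\Q$-group of dimension less than $k^2-1$, and let $H\le\mathbf H(\Q)$. For every Borel cocycle $c\colon\SL_k(\Z)\times\Omega\to H$, there are a Borel map $b\colon\Omega\to H$ and a finite subgroup $H_0\le H$ such that $b(\gamma x)c(\gamma,x)b(x)^{-1}\in H_0$ for all $\gamma$ and almost all $x$.
\end{theorem}

\begin{theorem}[Hjorth--Kechris {\cite[Theorem 10.5]{HK}}]\label{t:hk}
Consider an ergodic p.m.p.\ action of a group with property \textup{(T)}, such as $\SL_k(\Z)$ for $k\ge3$. A Borel map which sends each orbit into a class of a hyperfinite equivalence relation sends a conull set into a single class.
\end{theorem}

Two subgroups $\Lambda,\Lambda'$ of rank $m$ in $\Q^m$ are \emph{quasi-equal}, written $\Lambda\approx\Lambda'$, if $N\Lambda\subseteq\Lambda'$ and $N\Lambda'\subseteq\Lambda$ for some integer $N\ge1$.

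\begin{theorem}[Thomas \cite{Tho}]\label{t:quasi}
Quasi-equality is a hyperfinite countable Borel equivalence relation.
\end{theorem}

\section{Toeplitz subshifts with prescribed value group}\label{s:toeplitz}

In this section $Z$ is a nonempty compact metrizable space. We identify $f\in C(Z)$ with the affine function $\nu\mapsto\int f\,d\nu$ on $\Prob(Z)$. Distances between vectors are $\ell^1$ distances.

\subsection{From repartitions to subshifts}

\begin{defn}
A \emph{repartition sequence} over $Z$ consists of integers $a_k\ge2$, continuous maps $p^k\colon Z\to\R^{a_k}$ whose values are probability vectors with positive entries, and $a_k\times a_{k+1}$ matrices $M_k$, such that for all $k\ge0$:
\begin{enumerate}
\item[(a)] the columns of $M_k$ are distinct probability vectors with positive rational entries;
\item[(b)] $p^k=M_kp^{k+1}$;
\item[(c)] each column of $M_k$ is at distance less than $2^{-k}$ from $p^k(Z)$.
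\end{enumerate}
Its \emph{span} is the $\Q$-subspace of $C(Z)$ generated by the coordinates of all the $p^k$.
\end{defn}

One should think of $p^k$ as the vector of masses of the columns at stage $k$. The $j$-th column of $M_k$ is the repartition of the $j$-th column at stage $k+1$. Distinctness in (a) is the absence of twins in the sense of \cite{Mel}.

\begin{prop}\label{p:toeplitz}
Consider a repartition sequence whose span $F$ is dense in $C(Z)$. There are a Toeplitz subshift $Y\subseteq\{0,1\}^\Z$ of topological rank at most $\sup_ka_k$, and an affine homeomorphism from $\Prob(Z)$ onto $K_Y$ which identifies $V_Y$ with $F$. The subshift $Y$ is a Borel function of $(M_k)$.
\end{prop}

\begin{proof}
Let $q_k$ be $(k+1)!$ times the least common denominator of the entries of $M_k$, and let $N_k=q_kM_k$. Put $h_0=a_0+1$ and $h_{k+1}=q_kh_k$. We define words $u^k_1,\dots,u^k_{a_k}$ of length $h_k$, called \emph{$k$-words}, by
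$$u^0_i=0^i1^{h_0-i},\qquad u^{k+1}_j=(u^k_1)^{N_k(1,j)}(u^k_2)^{N_k(2,j)}\cdots(u^k_{a_k})^{N_k(a_k,j)}\ .$$
By (a) and induction, the $k$-words are distinct. Let $Y$ be the set of sequences all of whose finite subwords occur in some $u^k_i$. Each $k$-word occurs in each $(k+1)$-word, so $Y$ is minimal. The words of length $h_k$ in $Y$ depend only on $M_0,\dots,M_k$, so $Y$ is a Borel function of $(M_k)$.

By compactness, each $y\in Y$ is a concatenation of $k$-words. This decomposition is unique. Indeed, the cuts between $0$-words are exactly the places where $1$ is followed by $0$. Inductively, the cuts between $(k+1)$-words are exactly the places where, in the decomposition into $k$-words, $u^k_{a_k}$ is followed by $u^k_1$. In particular any period of $y$ would be a multiple of every $h_k$, so $Y$ has no periodic point.

Let $B^k_i$ be the set of $y\in Y$ whose decomposition into $k$-words has a copy of $u^k_i$ starting at $0$. The sets $S^tB^k_i$, for $0\le t<h_k$, are closed and partition $Y$. They therefore form a Kakutani--Rokhlin partition with $a_k$ columns, and these partitions refine each other.

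Every $(k+1)$-word is preceded by $u^k_{a_k}$ and followed by $u^k_1$. So two points in the same atom at stage $k+1$ agree on $[-h_k,h_k)$, and all points of the base at stage $k+1$ read $u^k_{a_k}u^k_1$ there. Thus the partitions generate the clopen sets and their bases decrease to a point $y_\infty$, which gives the bound on the rank. The base at stage $k+1$ is invariant under $S^{h_{k+1}}$, so $y_\infty$ is a Toeplitz sequence.

We now compute $K_Y$. Let $L$ be the compact convex set of all sequences $(m^k)$ of probability vectors such that $m^k=M_km^{k+1}$. For $\mu\in K_Y$ we have
$$\mu(B^k_i)=\sum_jN_k(i,j)\,\mu(B^{k+1}_j)\ ,$$
so $m^k_i=h_k\mu(B^k_i)$ defines an element of $L$, which determines $\mu$. Conversely, given $(m^k)\in L$, there is a probability measure $\mu$ giving mass $m^k_i/h_k$ to each $S^tB^k_i$. If $A$ is a union of atoms at stage $k$, then $|\mu(SA)-\mu(A)|\le1/h_k$. Every clopen set is such a union for all large $k$, so $\mu$ is invariant. Hence $K_Y$ is affinely homeomorphic to $L$.

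By (b), the formula $\iota(\nu)=(\int p^k\,d\nu)_k$ defines a continuous affine map $\iota\colon\Prob(Z)\to L$. It is injective because $F$ is dense. To see that it is onto, let $(m^k)\in L$. The vector $m^k$ is a convex combination of the columns of $M_k$, so by (c) it is within $2^{-k}$ of $\int p^k\,d\nu_k$ for some $\nu_k\in\Prob(Z)$. The matrices $M_l$ do not increase distances, so $m^l$ is within $2^{-k}$ of $\int p^l\,d\nu_k$ for all $l\le k$. Any limit point $\nu$ of $(\nu_k)$ then satisfies $\iota(\nu)=(m^k)$.

Under these identifications, $V_Y$ is the union of the groups $V_k$ generated by the functions $p^k_i/h_k$. The entries of $N_k$ are multiples of $(k+1)!$, so $V_k\subseteq(k+1)!\,V_{k+1}$. Thus $V_Y$ is divisible, and $V_Y=F$.
\end{proof}

\subsection{Choosing the repartitions}
For $n\ge1$, let $\Omega_n$ be the set of $\alpha\in\R^n$ such that $1,\alpha_1,\dots,\alpha_n$ are linearly independent over $\Q$. Let $\Aff_n(\Q)$ be the group of maps $\alpha\mapsto A\alpha+b$ with $A\in\GL_n(\Q)$ and $b\in\Q^n$. It acts freely on $\Omega_n$.

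\begin{prop}\label{p:lower}
There is a Borel map $\alpha\mapsto Y_\alpha$ from $\Omega_n$ to the uniquely ergodic Toeplitz subshifts of topological rank exactly $n+1$, such that
$$Y_\alpha\mathrel{R}Y_\beta\ \Longleftrightarrow\ \beta\in\Aff_n(\Q)\,\alpha\ .$$
\end{prop}

\begin{proof}
Let $F_\alpha=\Q+\Q\alpha_1+\dots+\Q\alpha_n$, and let $Z$ be a point. We build a repartition sequence with $a_k=n+1$, such that the coordinates of each $p^k$ form a basis of $F_\alpha$.

Set $p^0_i=(\alpha_i-\lfloor\alpha_i\rfloor)/(n+1)$ for $i\le n$, and $p^0_{n+1}=1-\sum_{i\le n}p^0_i$. Suppose that $p^k$ is given. Choose $n+1$ affinely independent probability vectors with positive rational entries, at distance less than $2^{-k}$ from $p^k$, which contain $p^k$ in the relative interior of their convex hull. The matrix $M_k$ with these columns is invertible over $\Q$. So $p^{k+1}=M_k^{-1}p^k$ is a probability vector with positive entries, and its coordinates again form a basis of $F_\alpha$. We take the first suitable $M_k$ in a fixed enumeration, which makes the construction Borel.

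Proposition \ref{p:toeplitz} gives a uniquely ergodic Toeplitz subshift $Y_\alpha$ of topological rank at most $n+1$, with value group $F_\alpha$. By Lemma \ref{l:rank}, its topological rank is exactly $n+1$, and $K^0_{Y_\alpha}$ has rank at most $n+1$. Being torsion-free, $K^0_{Y_\alpha}$ must then map injectively onto $F_\alpha$. So for both choices of $R$ we have $D_{Y_\alpha}=F_\alpha$, the only state being the inclusion in $\R$. By \eqref{eq:gps}, $Y_\alpha\mathrel{R}Y_\beta$ if and only if $F_\alpha=F_\beta$. This holds exactly when $\beta\in\Aff_n(\Q)\,\alpha$.
\end{proof}

If the number of columns may grow, any dense span can be reached. Without the Borel dependence, the resulting realization theorem is contained in \cite{Mel}.

\begin{lemma}\label{l:general}
Let $F=\{f_k\colon k\in\N\}$ be a dense $\Q$-subspace of $C(Z)$ containing $1$. There is a repartition sequence with span $F$, which is a Borel function of the enumeration $(f_k)$.
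\end{lemma}

\begin{proof}
Start with $p^0=(\frac12,\frac12)$. Suppose that $p=p^k$ has been built, with coordinates in $F$. We construct $M_k$ and $p^{k+1}$ so that the coordinates of $p^{k+1}$ lie in $F$ and their $\Q$-span contains $f_k$.

Cover $p(Z)$ by the relative interiors of finitely many small full-dimensional simplices in the set of probability vectors. We take their vertices to have positive rational entries and to be at distance less than $2^{-k}$ from $p(Z)$. Let $M$ be the matrix whose columns are the distinct vertices. It has rank $a_k$, so it has a rational right inverse $Q$.

For $z\in Z$, the vector $p(z)$ is in the relative interior of the convex hull of the columns of $M$. Hence $p(z)=Mr_z$ for some $r_z$ with positive entries. The function $z'\mapsto r_z+Q(p(z')-p(z))$ solves $Mr=p$ and is positive near $z$. A partition of unity then yields a continuous solution $r$ which is positive on all of $Z$.

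The continuous solutions of $Mr=p$ are the functions $Qp+\sum_lg_lv_l$, where $(v_l)$ is a rational basis of $\ker M$ and $g_l\in C(Z)$. Since $F$ is dense, we may choose the positive solution $r$ with coordinates in $F$.

Let $c$ be one more vector satisfying the conditions imposed on the vertices, and distinct from them. Let $t=\varepsilon(f_k+C)$, where $C>\|f_k\|_\infty$ and $\varepsilon>0$ are rational. Define $M_k$ by appending the column $c$ to $M$, and set $p^{k+1}=(r-tQc,\,t)$. Then $M_kp^{k+1}=p$, so the coordinates of $p^{k+1}$ add up to $1$. They lie in $F$, and they are positive when $\varepsilon$ is small. Their span contains $t$ and $1$, hence $f_k$.

At each step we choose among countably many objects, namely a rational matrix and a tuple of indices, subject to conditions which are Borel in $(f_k)$. Taking the first valid choice makes the construction Borel.
\end{proof}

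\section{Finite rank and affine actions}\label{s:affine}

Fix $m\ge1$. Let $G_m$ be the stabilizer of the first basis vector $e_1$ in $\GL_m(\Q)$. It is the group of rational points of an algebraic group $\mathbf G_m$ of dimension $m(m-1)$.

Let $A_m$ be the affine space of $\Q$-linear maps $\tau\colon\Q^m\to\R$ with $\tau(e_1)=1$. The group $G_m$ acts on it by $g\tau=\tau\circ g^{-1}$. In the coordinates $(\tau(e_2),\dots,\tau(e_m))$, this is the action of $\Aff_{m-1}(\Q)$ on $\R^{m-1}$.

\begin{defn}
Let $\mcP_m$ be the standard Borel space of pairs $(\Lambda,P)$, where $\Lambda$ is a subgroup of rank $m$ in $\Q^m$ containing $e_1$, and $P$ is a nonempty affinely independent subset of $A_m$. The group $G_m$ acts on $\mcP_m$ by $g(\Lambda,P)=(g\Lambda,gP)$.
\end{defn}

\begin{prop}\label{p:upper}
The set of minimal $\varphi$ such that $D_\varphi$ has rank $m$ is Borel and $R$-invariant. On this set, $R$ Borel reduces to the orbit equivalence relation of $G_m$ on $\mcP_m$.
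\end{prop}

\begin{proof}
For a fixed $f\in C(X,\Z)$, the vanishing of $f$ in $D_\varphi$ is a Borel condition on $\varphi$. For $K^0_\varphi$ this is because $C(X,\Z)$ is countable, and for $V_\varphi$ it is because $\varphi\mapsto K_\varphi$ is Borel. So the rank of $D_\varphi$ is a Borel function of $\varphi$, and it is $R$-invariant by \eqref{eq:gps}.

Assume that this rank is $m$. Enumerate $C(X,\Z)$, starting with the constant $1$, and keep each function whose class is not a rational combination of the earlier ones. This gives an isomorphism $j_\varphi\colon\Q^m\to D_\varphi\otimes\Q$ with $j_\varphi(e_1)=1$. Put $\Lambda_\varphi=j_\varphi^{-1}(D_\varphi)$.

Through $j_\varphi$, each $\mu\in K_\varphi$ defines an element of $A_m$. The resulting map $K_\varphi\to A_m$ is continuous, affine and injective. Since $K_\varphi$ is a Choquet simplex, its image is the convex hull of an affinely independent set $P_\varphi$.

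The group $\Lambda_\varphi$ and the convex hull of $P_\varphi$ are Borel functions of $\varphi$. So is $P_\varphi$, by the Lusin--Souslin theorem, because taking convex hulls is an injective Borel map on affinely independent sets.

The isomorphisms $D_\varphi\to D_\psi$ sending $1$ to $1$ correspond to the elements $g\in G_m$ such that $g\Lambda_\varphi=\Lambda_\psi$. Such an isomorphism identifies the states exactly when $gP_\varphi=P_\psi$. By \eqref{eq:gps}, the map $\varphi\mapsto(\Lambda_\varphi,P_\varphi)$ is a reduction.
\end{proof}

\begin{lemma}\label{l:two}
The orbit equivalence relations on $\mcP_1$ and $\mcP_2$ are hyperfinite.
\end{lemma}

\begin{proof}
The group $G_1$ is trivial. For $m=2$, the barycenter of $P$ defines an equivariant Borel map $\mcP_2\to\R$, where $G_2=\Aff_1(\Q)$ acts on $\R$.

Where the barycenter is irrational, the action is free. The group $\Aff_1(\Q)$ is the increasing union of the groups $\Q\rtimes\langle-1,\ell_1,\dots,\ell_k\rangle$, where $\ell_1,\ell_2,\dots$ are the primes. These have normal series with quotients $\Q$, $\Z^k$ and $\Z/2\Z$, so Theorem \ref{t:hyperfinite}(2) applies.

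Where the barycenter is rational, a translation brings it to $0$. This reduces the relation to the orbit equivalence relation of the stabilizer of $0$. That stabilizer is the abelian group $\Q^\times$, so Theorem \ref{t:hyperfinite}(1) applies.
\end{proof}

The action on $\mcP_m$ is not free, so Theorem \ref{t:thomas} cannot be applied directly. We use stabilizers of quasi-equality classes instead. Write $(\Lambda,P)\approx(\Lambda',P')$ when $\Lambda\approx\Lambda'$ and $P=P'$. This relation is preserved by $G_m$, and it is hyperfinite by Theorem \ref{t:quasi}. For $y\in\mcP_m$, set
$$U_y=\{g\in G_m\colon gy\approx y\}\ .$$
The map $y\mapsto U_y$ is Borel and constant on $\approx$-classes, and $U_{gy}=gU_yg^{-1}$.

\begin{lemma}\label{l:algebraic}
Each $U_y$ is the group of rational points of an algebraic $\Q$-subgroup of $\mathbf G_m$. In particular, only countably many groups occur as $U_y$.
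\end{lemma}

\begin{proof}
Let $y=(\Lambda,P)$. The rational matrices $a$ such that $Na\Lambda\subseteq\Lambda$ for some $N\ge1$ form a unital $\Q$-algebra $\mathcal A$. Being finite-dimensional, $\mathcal A$ contains the inverse of each of its invertible matrices. So $g\Lambda\approx\Lambda$ if and only if $g\in\mathcal A$.

An element $g\in G_m$ fixes every $\tau\in P$ if and only if $g-1$ maps $\Q^m$ into the subspace $\bigcap_{\tau\in P}\ker\tau$. Hence the subgroup of $U_y$ fixing $P$ pointwise is cut out in $\GL_m(\Q)$ by affine equations with rational coefficients. It has finite index in $U_y$, since $P$ is finite. So $U_y$ is the zero set in $\GL_m(\Q)$ of finitely many rational polynomials, and its Zariski closure is the required group.
\end{proof}

\begin{prop}\label{p:rigid}
Let $k\ge\max(m,3)$, and consider an ergodic p.m.p.\ action of $\SL_k(\Z)$ on $\Omega$. Let $f\colon\Omega\to\mcP_m$ be a Borel map which sends each orbit into a $G_m$-orbit. Then $f$ sends a conull set into a single $G_m$-orbit.
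\end{prop}

\begin{proof}
We may discard invariant null sets, and we may replace $f(x)$ by $g(x)f(x)$ for any Borel map $g\colon\Omega\to G_m$. By Lemma \ref{l:algebraic} and ergodicity, the conjugacy class of $U_{f(x)}$ is almost everywhere constant. So we may assume that $U_{f(x)}=U$ for all $x$.

Let $N$ be the normalizer of $U$ in $G_m$, and let $H=N/U$. Let $\mathbf U$ be the Zariski closure of $U$, and $\mathbf N$ its normalizer in $\mathbf G_m$. Since $\mathbf U(\Q)=U$, the group $H$ embeds in $(\mathbf N/\mathbf U)(\Q)$. Moreover
$$\dim\mathbf N/\mathbf U\le m(m-1)<k^2-1\ .$$

If $gf(x)=f(\gamma x)$, then $g$ normalizes $U$, and the coset $gU$ depends only on $\gamma$ and $x$. Calling this coset $c(\gamma,x)$ defines a Borel cocycle with values in $H$. For each $h\in H$, fix a representative $\tilde h\in N$. Let $b$ be given by Theorem \ref{t:thomas}, and replace $f(x)$ by $\widetilde{b(x)}f(x)$. We may then assume that $c$ takes its values in a finite subgroup $H_0$.

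The group $\SL_k(\Z)$ acts on $\Omega\times H_0$ by $\gamma(x,h)=(\gamma x,c(\gamma,x)h)$. This action preserves the product of the given measure with the uniform measure. Let $f'(x,h)=\tilde h^{-1}f(x)$. Since $U$ fixes the $\approx$-class of each $f(x)$, we have $f'(\gamma(x,h))\approx f'(x,h)$.

The extension $\Omega\times H_0$ has finitely many ergodic components. By Theorem \ref{t:hk}, $f'$ maps almost all of each component into a single $\approx$-class, which is countable. Hence $f$ maps a conull set into countably many $G_m$-orbits, and by ergodicity into one of them.
\end{proof}

\section{Comparing ranks}\label{s:ranks}

We now have everything needed for the first theorem of the introduction.

\begin{theorem}\label{t:main}
For both orbit equivalence and strong orbit equivalence, the following hold.
\begin{enumerate}
\item $R_2$ is Borel bireducible with $E_0$.
\item $R_3$ does not Borel reduce to any treeable countable Borel equivalence relation.
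\item $R_n<_BR_{n+1}$ for every $n\ge2$.
\item $R_{\mathrm{fin}}$ Borel reduces to a countable Borel equivalence relation, but the universal one does not Borel reduce to $R_{\mathrm{fin}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{l:rank} and Proposition \ref{p:upper}, $R_n$ reduces to the disjoint union of the orbit equivalence relations on $\mcP_1,\dots,\mcP_n$. Likewise $R_{\mathrm{fin}}$ reduces to the disjoint union over all $m$.

Identify the torus $\T^n$ with $[0,1)^n$, and let $\Omega_n'=\Omega_n\cap[0,1)^n$. This set is conull and invariant under the group
$$\Gamma_n=(\Q/\Z)^n\rtimes\SL_n(\Z)\ ,$$
which preserves Lebesgue measure. The action on $\Omega_n'$ is free: if $A\alpha+b=\alpha$ in $\T^n$, then $(A-1)\alpha\in\Q^n$, so $A=1$ and $b=0$. Each $\Gamma_n$-orbit is contained in an $\Aff_n(\Q)$-orbit. For $n\ge2$, the subgroup $\SL_n(\Z)$ acts ergodically.

\smallskip
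(1) Lemma \ref{l:two} gives $R_2\le_BE_0$. The orbits of $\Aff_1(\Q)$ on $\Omega_1$ are Lebesgue null, and every invariant Borel set is null or conull. So this orbit equivalence relation is not smooth, and $E_0\le_BR_2$ by Proposition \ref{p:lower}.

\smallskip
(2) Suppose that $R_3$ reduces to a treeable relation. By Proposition \ref{p:lower}, the orbit equivalence relation of $\Aff_2(\Q)$ on $\Omega_2$ is then treeable. Passing to a restriction and then to a subrelation, so is that of $\Gamma_2$ on $\Omega_2'$. But $\Gamma_2$ is nonamenable and has the infinite abelian normal subgroup $(\Q/\Z)^2$. This contradicts Theorem \ref{t:gaboriau}.

\smallskip
(3) The inclusion map shows that $R_n\le_BR_{n+1}$. For $n=2$, strictness follows from (1) and (2). Let $n\ge3$, and suppose that $R_{n+1}\le_BR_n$. Composing reductions, we obtain a Borel map
$$f\colon\Omega_n'\to\mcP_1\sqcup\dots\sqcup\mcP_n$$
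such that $f(\alpha)$ and $f(\beta)$ lie in the same orbit exactly when $\beta\in\Aff_n(\Q)\,\alpha$. By ergodicity, $f$ maps an $\SL_n(\Z)$-invariant conull set into a single $\mcP_m$ with $m\le n$. By Proposition \ref{p:rigid} with $k=n$, it maps a conull set into one orbit. This is absurd, since the preimage of an orbit is countable.

\smallskip
(4) The first assertion was noted at the start of the proof. For the second, it is enough to exhibit one countable Borel equivalence relation which does not reduce to $R_{\mathrm{fin}}$. Let $\Gamma=\bigcup_k\SL_k(\Z)$ act by the shift on $\{0,1\}^\Gamma$, with the uniform product measure. This action is mixing, so its restriction to each $\SL_k(\Z)$, $k\ge2$, is ergodic.

A reduction of its orbit equivalence relation to $R_{\mathrm{fin}}$ would give a reduction $f$ with values in $\bigsqcup_m\mcP_m$. By ergodicity, $f$ maps a $\Gamma$-invariant conull set into a single $\mcP_m$. Apply Proposition \ref{p:rigid} to the subgroup $\SL_k(\Z)$ with $k=\max(m,3)$. It shows that $f$ maps a conull set into one orbit, which is impossible because the $\Gamma$-orbits are null.
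\end{proof}

\begin{remark*}
The upper bounds above hold on the Borel set of all $\varphi$ such that $D_\varphi$ has rank at most $n$. The lower bounds use only uniquely ergodic Toeplitz subshifts of topological rank exactly $n$. So Theorem \ref{t:main} remains true if one restricts to subshifts, as in \cite{GLS}, to Toeplitz subshifts, or to uniquely ergodic systems. If one prefers the classes of rank exactly $n$, the proof gives (1), (2), (4) and $R_{n+1}\not\le_BR_n$.
\end{remark*}

\section{Reducing graph isomorphism inside a fixed simplex}\label{s:graphs}

We turn to the second theorem of the introduction. The graph will be recorded in the value group, by means of irrational multiples of indicator functions.

\begin{theorem}\label{t:graphs}
Let $Z$ be an infinite zero-dimensional compact metrizable space. There is a Borel map $\mathcal G\mapsto Y_{\mathcal G}$ from graphs on $\N$ to Toeplitz subshifts with the following properties.
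\begin{enumerate}
\item $K_{Y_{\mathcal G}}$ is affinely homeomorphic to $\Prob(Z)$.
\item $Y_{\mathcal G}$ and $Y_{\mathcal G'}$ are orbit equivalent if and only if $\mathcal G$ and $\mathcal G'$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I=\N\sqcup[\N]^2$, where $[\N]^2$ is the set of two-element subsets of $\N$. Choose nonempty clopen sets $(C_d)_{d\in I}$ which are pairwise disjoint, pairwise homeomorphic, and converge to a point of $Z$. If $Z$ has infinitely many isolated points, singletons will do. Otherwise $Z$ contains a clopen Cantor set, and we choose the $C_d$ inside it. Every permutation of $I$ is then induced by a homeomorphism of $Z$ which is the identity outside $\bigcup_dC_d$.

Let $F_0$ be the space of locally constant functions $Z\to\Q$, and let $W$ be the $\Q$-span of the indicators $1_{C_i}$ for $i\in\N$. For $e=\{i,j\}$, put
$$w_e=1_{C_i}+1_{C_j}+1_{C_e}\ .$$
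Given a graph $\mathcal G\subseteq[\N]^2$, let $W_{\mathcal G}$ be the $\Q$-span of $\{w_e\colon e\in\mathcal G\}$, and set
$$F_{\mathcal G}=F_0+\sqrt2\,W_{\mathcal G}+\sqrt3\,W\ .$$
This is a countable dense $\Q$-subspace of $C(Z)$ containing $1$, and it can be enumerated in a Borel way from $\mathcal G$. Lemma \ref{l:general} and Proposition \ref{p:toeplitz} provide $Y_{\mathcal G}$, with simplex $\Prob(Z)$ and value group $F_{\mathcal G}$.

Affine homeomorphisms of $\Prob(Z)$ come from homeomorphisms of $Z$. So, by the theorem of Giordano, Putnam and Skau, $Y_{\mathcal G}$ and $Y_{\mathcal G'}$ are orbit equivalent exactly when $F_{\mathcal G}=F_{\mathcal G'}\circ\theta$ for some homeomorphism $\theta$ of $Z$. An isomorphism from $\mathcal G$ to $\mathcal G'$ induces a permutation of $I$, and hence such a $\theta$.

Conversely, assume that $F_{\mathcal G}=F_{\mathcal G'}\circ\theta$. Since $1,\sqrt2,\sqrt3$ are linearly independent over $\Q$, we have
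$$W=\{f\in F_0\colon\sqrt3f\in F_{\mathcal G}\},\qquad W_{\mathcal G}=\{f\in F_0\colon\sqrt2f\in F_{\mathcal G}\}\ ,$$
and similarly for $\mathcal G'$. Therefore $W=W\circ\theta$ and $W_{\mathcal G}=W_{\mathcal G'}\circ\theta$. The sets $C_i$, for $i\in\N$, are the minimal supports of nonzero elements of $W$. So $\theta(C_i)=C_{\pi(i)}$ for some permutation $\pi$ of $\N$, and $\theta$ preserves $O=\bigcup_{i\in\N}C_i$.

If $w=\sum_ec_ew_e$ belongs to $W_{\mathcal G}$, then $\supp(w)\setminus O$ is the union of the sets $C_e$ with $c_e\ne0$. Among the nonzero elements of $W_{\mathcal G}$, this set is minimal exactly when $w$ is a multiple of a single $w_e$. In that case $\supp(w)\cap O=C_i\cup C_j$, where $e=\{i,j\}$. This describes the edges of $\mathcal G$ in terms which $\theta$ respects, so $\pi$ is an isomorphism from $\mathcal G$ onto $\mathcal G'$.
\end{proof}

Take for $Z$ a convergent sequence together with its limit. With the upper bound of \cite{Mel}, we find that orbit equivalence is Borel complete among Toeplitz subshifts with countably many ergodic measures. By \cite{GLS}, ``countably many'' cannot be replaced by ``finitely many''.

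\begin{question*}
Which metrizable Choquet simplices can replace $\Prob(Z)$ in Theorem \ref{t:graphs}?
\end{question*}

\end{document}
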